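\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Ca}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\B}{\widetilde{B}^{l}_{p,q,r}(\mathbb{R}^{n},\{t_{k}\})}
\newcommand{\Lloc}{L^{\mathrm{loc}}_{r}(\mathbb{R}^{n})}

\begin{document}

\title{Atomic decomposition of function spaces of variable smoothness\\ by sampling on shifted lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper deals with the Besov spaces of variable smoothness $\B$ introduced by A.\,I.~Tyulenev~\cite{Ty}. We give a short proof of the central result of that work, the atomic decomposition theorem (Corollary~4.4 there; we use the numbering of the arXiv version). The theorem says that a function lies in $\B$ exactly when it is the sum of a series of dyadic $B$-splines with coefficients in a weighted space $l_q(l_p)$. All exponents $p,q,r\in(0,\infty]$ are allowed, the weights obey only integral conditions, and the atoms have no vanishing moments. The embedding and trace theorems in \S\S\,5 and~6 of~\cite{Ty} are derived from it.

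For the classical Besov spaces the spline decomposition is due to DeVore and Popov~\cite{DP}; see also Oswald~\cite{Os} for spline approximation in $L_p$ with $p<1$. Weight sequences of the kind considered in~\cite{Ty} were later studied by means of convolutions~\cite{Ty2} and of the $\varphi$-transform \cite{Dr1},~\cite{Dr2}. Those methods work with distributions, whereas for $r<1$ an element of $\B$ need not be locally integrable.

The proof in~\cite{Ty} follows the scheme of~\cite{DP}. It rests on Whitney's inequality, which bounds the local error of polynomial approximation in $L_r$ by the modulus of smoothness. In several variables, and especially for $r<1$, this is a substantial theorem in its own right~\cite{SO}. One then passes through four equivalent quasi-norms (Theorem~2.3 of~\cite{Ty}), a Jackson estimate quoted from~\cite{DP} (Lemma~4.1), an inverse theorem for best spline approximations (Theorem~4.2), and a description of the space by these approximations (Corollary~4.2). A summation theorem (Theorem~4.3) and an argument from~\cite{DP} finish the proof.

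We shall need neither Whitney's inequality nor these four intermediate results. The reason is that \emph{on a finite piece of a lattice, Whitney's inequality is a fact of linear algebra}. We therefore build splines $S_k\varphi$ from the values of $\varphi$ on the nested lattices $u+2^{-k}\Z^n$. The increment $S_k\varphi-S_{k-1}\varphi$ is bounded pointwise by finitely many differences of~$\varphi$. Values on a single lattice say nothing about an element of $L_r$, so we keep the shift $u$ as an extra variable and take $L_r$-norms in~$u$ as well. This gives an expansion of $\varphi$ depending on~$u$. To remove~$u$, we observe that on a dyadic cube a polynomial of best approximation does at least as well as $S_k\varphi$, whatever the shift. Apart from measure theory, only elementary properties of $B$-splines are used.

Two ideas are borrowed. Spline expansions whose coefficients are differences of sampled values were developed for continuous functions by Dinh D\~ung \cite{Du1},~\cite{Du2}. Averaging the error of a sampling operator over the shifts of its grid is the basis of Runovskii's method of trigonometric approximation in $L_p$, $p<1$ (see \cite{Ru},~\cite{BRS}). What we add is their combination and the removal of the shift cube by cube, which makes them work for general weights. The conditions on the weights are used in the same way as in Theorems~4.2 and~4.3 of~\cite{Ty}, and the converse half of the theorem is proved by the usual splitting into coarse and fine scales.

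Section~2 contains the definitions and three elementary lemmas. The splines $S_k\varphi$ are constructed in~\S\,3, and the theorem is stated and proved in~\S\,4.

\section{Notation and auxiliary results}

Sums and integrals with an infinite exponent are understood as suprema and essential suprema. Constants $C$ may depend on the fixed parameters and on the constants in Definitions~\ref{DefX} and~\ref{DefT}, but not on functions, cubes, scales or shifts. We write $a\sim b$ if $C^{-1}a\le b\le Ca$.

Let $I^n:=(-1,1)^n$. For $k\in\mathbb N_0$, let $\D_k$ be the set of dyadic cubes $Q_{k,m}:=2^{-k}(m+[0,1)^n)$, $m\in\Z^n$. The cube $cQ$ has the same centre as $Q$ and $c$ times its side length. Fix $l\in\mathbb N$. Elements of $\Lloc$ are represented by everywhere finite Borel functions. For such a function $\varphi$ and a cube $K$ of side~$a$, put
\begin{gather*}
\Delta^l(h)\varphi(y):=\sum_{i=0}^{l}c_i\,\varphi(y+ih),\qquad c_i:=(-1)^{l-i}\binom li,\\
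\delta^l_r(K)\varphi:=\Bigl(a^{-2n}\int_{aI^n}\int_K|\Delta^l(h)\varphi(y)|^r\,dy\,dh\Bigr)^{1/r}.
\end{gather*}

\begin{Def}[\cite{Ty}]
Let $p,q,r\in(0,\infty]$, and let $t_k\in L_p^{\mathrm{loc}}(\R^n)$, $k\in\mathbb N_0$, be positive functions. Put
\begin{align*}
d_0(\varphi)&:=\bigl\|\,t_0\,\|\varphi|L_r(\cdot+I^n)\|\;\big|L_p(\R^n)\bigr\|,\\
d_k(\varphi)&:=\|t_k\,\delta^l_r(\cdot+2^{-k}I^n)\varphi\,|L_p(\R^n)\|,\qquad k\ge1.
\end{align*}
The space $\widetilde B:=\B$ consists of all $\varphi\in\Lloc$ for which
$$
\|\varphi|\widetilde B\|:=d_0(\varphi)+\|\{d_k(\varphi)\}_{k\ge1}|l_q\|<\infty .
$$
\end{Def}

For $Q\in\D_k$ let $t_Q:=\|t_k|L_p(Q)\|$, and let $\overline t_k$ be the function equal to $2^{kn/p}t_Q$ on each $Q\in\D_k$.

\begin{Def}[\cite{Ty}]\label{DefX}
Let $\alpha_1,\alpha_2\in\R$, $\alpha_3\ge0$, $\sigma_1,\sigma_2\in(0,\infty]$. We write $\{t_k\}\in X^{\alpha_3}_{\alpha,\sigma,p}$ if, for $0\le k\le j$ and $Q\in\D_k$,
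\begin{align*}
\Bigl(2^{kn}\int_Q\overline t_k^{\,p}\Bigr)^{1/p}\Bigl(2^{kn}\int_Q\overline t_j^{\,-\sigma_1}\Bigr)^{1/\sigma_1}&\le C2^{\alpha_1(k-j)},\\
\Bigl(2^{kn}\int_Q\overline t_k^{\,p}\Bigr)^{-1/p}\Bigl(2^{kn}\int_Q\overline t_j^{\,\sigma_2}\Bigr)^{1/\sigma_2}&\le C2^{\alpha_2(j-k)},
\end{align*}
and
\begin{equation}\label{near}
t_Q\le 2^{\alpha_3}t_{Q'}\quad\text{whenever the closures of }Q,Q'\in\D_k\text{ meet}.
\end{equation}
\end{Def}

From now on we assume the hypotheses of Corollary~4.4 of~\cite{Ty}:
\begin{equation}\label{hyp}
\begin{gathered}
p,q,r\in(0,\infty],\qquad 0<\theta\le\min\{p,r\},\qquad \{t_k\}\in X^{\alpha_3}_{\alpha,\sigma,p},\\
\frac1{\sigma_1}=\frac1\theta-\frac1p,\qquad \sigma_2=p,\qquad \alpha_1>\frac n\theta-\frac nr,\qquad \alpha_2<l .
\end{gathered}
\end{equation}
(The condition on $\sigma_1$ is written there as $\sigma_1=\theta p'_\theta$.) Set
$$
\varepsilon:=\min\Bigl\{\alpha_1-\frac n\theta+\frac nr,\ l-\alpha_2\Bigr\}>0,\qquad \mu:=\min\{1,p,q,r\}.
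$$
Let $Q\in\D_k$ and $j\ge k$, and let $R$ run over the cubes of $\D_j$ contained in~$Q$. Evaluating the integrals in Definition~\ref{DefX}, we find
\begin{gather}
t_Q\,\|\{1/t_R\}|l_{\sigma_1}\|\le C2^{(j-k)(n/\theta-\alpha_1)}\le C2^{(j-k)(n/r-\varepsilon)},\label{W1}\\
\|t_j|L_p(Q)\|=\|\{t_R\}|l_p\|\le C2^{(j-k)(l-\varepsilon)}\,t_Q.\label{W2}
\end{gather}

Let $U:=[0,1)^n$ be the set of shifts. For a measurable function $F(x,u)$ on $\R^n\times U$ and a cube $K$, put
$$
[F]_K:=\Bigl(\frac1{|K|}\int_K\int_U|F(x,u)|^r\,du\,dx\Bigr)^{1/r},\qquad
\|F\|_k:=\|\{t_Q[F]_Q\}_{Q\in\D_k}|l_p\|.
$$
The same notation applies to functions of $x$ alone. By Minkowski's inequality, $\|\cdot\|_k^\mu$ and $d_k(\cdot)^\mu$ are subadditive. By~\eqref{near}, for each fixed $c\ge1$,
\begin{equation}\label{dil}
\|\{t_Q[F]_{cQ}\}_{Q\in\D_k}|l_p\|\le C\|F\|_k .
\end{equation}
Finally, for nonnegative numbers $b_j$, $j\in\mathbb N_0$, Young's convolution inequality in $l_{q/\mu}$ gives
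\begin{equation}\label{young}
\|\{b_k^*\}|l_q\|\le C\|\{b_j\}|l_q\|,\qquad\text{where}\quad b_k^*:=\Bigl(\sum_{j\ge0}2^{-\varepsilon\mu|j-k|}b_j^\mu\Bigr)^{1/\mu}.
\end{equation}

\begin{Lm}\label{LmScale}
For $0\le k\le j$,
\begin{equation}\label{scale}
\|F\|_{k+1}\le C\|F\|_k,\qquad \|F\|_k\le C2^{-\varepsilon(j-k)}\|F\|_j .
\end{equation}
If $\|F_j\|_j\le b_j$ and $\{b_j\}\in l_q$, then $\sum_jF_j$ converges in $L_r(K\times U)$ for every cube~$K$, and
\begin{equation}\label{tail}
\Bigl(\sum_{j\ge k}\|F_j\|_k^\mu\Bigr)^{1/\mu}\le Cb_k^*,\qquad k\in\mathbb N_0 .
\end{equation}
\end{Lm}

\textbf{Proof.} If $R\in\D_{k+1}$ lies in $Q\in\D_k$, then $[F]_R\le2^{n/r}[F]_Q$, so the first inequality follows from~\eqref{W2}. Now let $R$ run over the cubes of $\D_j$ in~$Q$. Using $\theta\le r$, and then H\"older's inequality and~\eqref{W1}, we get
$$
t_Q[F]_Q\le 2^{-(j-k)n/r}\,t_Q\,\|\{[F]_R\}|l_\theta\|\le C2^{-\varepsilon(j-k)}\|\{t_R[F]_R\}|l_p\|.
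$$
Taking the $l_p$-norm in $Q$ gives the second inequality, and hence~\eqref{tail}. The case $k=0$ of~\eqref{tail} shows that $\sum_j[F_j]_Q^\mu<\infty$ for every $Q\in\D_0$, so the series converges. \qed

\medskip
We shall only use differences along the coordinate vectors $e_1,\dots,e_n$. Put
$$
D_0\varphi:=|\varphi|,\qquad D_k\varphi:=\max_{1\le\nu\le n}|\Delta^l(2^{-k}e_\nu)\varphi|,\quad k\ge1 .
$$

\begin{Lm}\label{LmDiff}
For $\varphi\in\Lloc$ and $k\in\mathbb N_0$,
$$
\|D_k\varphi\|_k\le Cd_k(\varphi),\qquad d_k(\varphi)\le C\|\varphi\|_k .
$$
\end{Lm}

\textbf{Proof.} If $x\in Q\in\D_k$, then $Q\subset x+2^{-k}I^n\subset3Q$. With~\eqref{dil}, this settles the case $k=0$. For $k\ge1$ it gives $\delta^l_r(x+2^{-k}I^n)\varphi\le C[\varphi]_{(4l+3)Q}$, and the second inequality follows.

For the first, let $a=2^{-k}e_\nu$. Summing $c_ic_j\,\varphi(y+ia+ijh)$ over $0\le i,j\le l$ in the two possible orders, we obtain the classical identity (see \cite[Ch.~6]{DL})
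$$
c_0\,\Delta^l(a)\varphi(y)=\sum_{i=1}^lc_i\bigl(\Delta^l(ih)\varphi(y+ia)-\Delta^l(a+ih)\varphi(y)\bigr).
$$
Take the $L_r$-mean over $y\in Q$ and $h\in l^{-1}2^{-k}I^n$. The steps $ih$ and $a+ih$ stay in $2^{1-k}I^n$, so a change of variables yields
$$
[\Delta^l(a)\varphi]_Q\le C\sum_{i=0}^l\ \inf_{x\in Q+ia}\delta^l_r(x+2^{-k}I^n)\varphi .
$$
Here $Q+ia\in\D_k$ and $t_Q\le C\|t_k|L_p(Q+ia)\|$ by~\eqref{near}. It remains to multiply by $t_Q$ and take the $l_p$-norm in~$Q$. \qed

\medskip
Let $N^0:=\chi_{[0,1)}$ and $N^l:=N^{l-1}*N^0$. To the cube $Q=Q_{k,m}$ we attach the $B$-spline
$$
N_Q(x):=N^l_{k,m}(x):=\prod_{i=1}^nN^l(2^kx_i-m_i).
$$
The functions $N_Q$, $Q\in\D_k$, are nonnegative and sum to~$1$, and $N_Q$ vanishes outside $Q^+:=2^{-k}(m+[0,l+1)^n)$. The derivatives of $N_Q$ of order $l-1$ are Lipschitz with constant $C2^{kl}$, whence
\begin{equation}\label{smooth}
|\Delta^l(h)N_Q|\le C(2^k|h|)^l .
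\end{equation}
Let $\Sigma_k$ be the space of all sums $\sum_{Q\in\D_k}a_QN_Q$, and let $\Pi$ be the space of polynomials of degree at most $l$ in each variable. The next lemma is classical~\cite{CS}; we recall its proof for completeness.

\begin{Lm}\label{LmSpl}
On each $Q\in\D_k$, the $(l+1)^n$ functions $N_{Q'}$, $Q'\in\D_k$, that do not vanish identically there form a basis of~$\Pi$. Moreover, $\Pi\subset\Sigma_k\subset\Sigma_{k+1}$.
\end{Lm}

\textbf{Proof.} By scaling and taking tensor products, we may assume that $k=0$ and $n=1$. If $\sum a_mN^l(x-m)$ vanishes on $(0,1)$, then so does its derivative $\sum(a_m-a_{m-1})N^{l-1}(x-m)$. By induction on $l$ we get $a_{-l}=\dots=a_0$, and the common value is $0$ because the $B$-splines sum to~$1$. This proves the first claim.

For the second, it suffices to show that $\Sigma_0$ contains every $C^{l-1}$ piecewise polynomial of degree at most $l$ with integer knots. After subtracting an element of $\Sigma_0$, such a function vanishes on $[0,1]$. On $[1,2]$ it is then a multiple of $(x-1)^l$, and so of $N^l(x-1)$. Subtract this multiple, and continue in the same way to the right and to the left. \qed

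\medskip
For $P\in\Pi$, let $\lambda_Q(P)$ be the coefficient of $N_Q$ in the expansion of $P$ on~$Q$. Since $\Pi$ is finite-dimensional, scaling gives
\begin{equation}\label{lam}
|\lambda_Q(P)|\le C[P]_Q .
\end{equation}
If $S=\sum_{Q\in\D_k}a_QN_Q$, then $a_Q=\lambda_Q(S|_Q)$. On the other hand, $|S|$ is bounded on $Q$ by the largest $|a_{Q'}|$ with $Q\subset (Q')^+$. Hence \eqref{lam} and~\eqref{near} give, for coefficients that may depend measurably on~$u$,
\begin{equation}\label{stab}
\Bigl\|\sum_{Q\in\D_k}a_QN_Q\Bigr\|_k\sim\bigl\|\{t_Q\|a_Q|L_r(U)\|\}_{Q\in\D_k}\big|l_p\bigr\|.
\end{equation}

\section{Splines built from values on a shifted lattice}

For $u\in U$ put $\Lambda_k:=u+2^{-k}\Z^n$. The shift is the same for all $k$, so $\Lambda_k\subset\Lambda_{k+1}$.

\begin{Def}
For a function $f$ on $\R^n$ and $Q\in\D_k$, let $L_Qf\in\Pi$ be the Lagrange interpolant of $f$ on the grid $\Lambda_k\cap Q^+$, which has $l+1$ points in each direction. Set $S_{-1}f:=0$ and
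$$
S_kf(x,u):=\sum_{Q\in\D_k}\lambda_Q(L_Qf)\,N_Q(x),\qquad k\in\mathbb N_0 .
$$
\end{Def}

For $k\ge0$ the operator $S_k$ is linear, and $S_kP=P$ for $P\in\Pi$ because $\Pi\subset\Sigma_k$. The fundamental Lagrange polynomials are bounded on $Q$ uniformly in $Q$ and~$u$, so $|\lambda_Q(L_Qf)|\le C\max_{\Lambda_k\cap Q^+}|f|$ by~\eqref{lam}. Only cubes with $x\in Q^+$ contribute to the sum. Since the lattices are nested, it follows that
\begin{equation}\label{local}
|S_kf(x,u)|+|S_{k-1}f(x,u)|\le C\max_{Z_k(x,u)}|f|,
\end{equation}
where
$$
Z_k(x,u):=\Lambda_k\cap W_k(x),\qquad W_k(x):=x+2^{-k}[-2l-2,\,2l+2)^n .
$$

The following lemma takes the place of both Whitney's inequality and the Jackson estimate.

\begin{Lm}\label{LmMain}
Let $\varphi\in\Lloc$. Then
\begin{equation}\label{main}
\|S_k\varphi-S_{k-1}\varphi\|_k\le C\|D_k\varphi\|_k,\qquad k\in\mathbb N_0,
\end{equation}
and $S_k\varphi\to\varphi$ in $L_\mu(K\times U)$ for every cube~$K$.
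\end{Lm}

\textbf{Proof.} \textit{Step 1}. Consider the linear map that sends a function $f$ on $Z:=\{1,\dots,4l+4\}^n$ to the list of its differences $\Delta^l(e_\nu)f(z)$ with $z,z+le_\nu\in Z$. A function in the kernel is a polynomial of degree less than $l$ along every coordinate line. By Lagrange's formula, applied in one variable after another, it is the restriction of an element of~$\Pi$. In finite dimensions, the distance to the kernel of a linear map is at most a constant times the norm of the image. So for each $f$ there is $P\in\Pi$ with
$$
\max_Z|f-P|\le C\max_{z,\nu}|\Delta^l(e_\nu)f(z)|.
$$

Fix $x$, $u$ and $k\ge1$. The set $Z_k(x,u)$ is a translate of $2^{-k}Z$, so we may choose such a $P$ for $\varphi$ on this set. As $(S_k-S_{k-1})P=0$, estimate~\eqref{local} with $f=\varphi-P$ gives
\begin{equation}\label{point}
|S_k\varphi(x,u)-S_{k-1}\varphi(x,u)|\le C\max_{Z_k(x,u)}D_k\varphi .
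\end{equation}
For $k=0$ this inequality is~\eqref{local} itself.

\textit{Step 2}. For a Borel function $G\ge0$ we have $\int_U\sum_{z\in\Lambda_k}G(z)\,du=2^{kn}\int_{\R^n}G$. Taking $G=|g|^s\chi_{W_k(x)}$, we obtain
\begin{equation}\label{aver}
\Bigl\|\max_{Z_k(x,\cdot)}|g|\,\Big|L_s(U)\Bigr\|\le2^{kn/s}\|g|L_s(W_k(x))\|,\qquad 0<s<\infty .
\end{equation}
This also holds for $s=\infty$, since $\Lambda_k$ misses a given null set for almost all~$u$.

If $x\in Q\in\D_k$, then $W_k(x)\subset(4l+5)Q$. Thus \eqref{point} and \eqref{aver} with $s=r$ give
$$
[S_k\varphi-S_{k-1}\varphi]_Q\le C[D_k\varphi]_{(4l+5)Q},
$$
and \eqref{main} follows from~\eqref{dil}.

\textit{Step 3}. Apply \eqref{local}, and \eqref{aver} with $s=\mu$, to the function $\varphi-\varphi(x)$, and integrate over $x\in K$. Since $S_k$ preserves constants,
$$
\int_K\int_U|S_k\varphi-\varphi|^\mu\,du\,dx\le C\sup_{h\in W_k(0)}\int_K|\varphi(x+h)-\varphi(x)|^\mu\,dx .
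$$
The right-hand side tends to $0$ by the continuity of translations in $L_\mu$. \qed

\section{Atomic decomposition of the spaces $\B$}

To a family of numbers $\beta=\{\beta_Q\}$ we associate the series
\begin{equation}\label{series}
\sum_{k=0}^\infty\ \sum_{Q\in\D_k}\beta_QN_Q
\end{equation}
and the quasi-norm
$$
\|\beta\|:=\Bigl(\sum_{k=0}^\infty\Bigl(\sum_{Q\in\D_k}t_Q^p|\beta_Q|^p\Bigr)^{q/p}\Bigr)^{1/q}.
$$
Let $\cN_3(\varphi)$ be the infimum of $\|\beta\|$ over all series~\eqref{series} that converge to $\varphi$ in $\Lloc$. The theorem also singles out a particular expansion.

\begin{Def}[\cite{DP}, \cite{Ty}]\label{DefT}
Fix $A\ge1$. Given $\varphi\in\Lloc$, choose for each dyadic cube $Q$ any $P_Q\in\Pi$ with $[\varphi-P_Q]_Q\le A\inf_{P\in\Pi}[\varphi-P]_Q$. Put $T_{-1}\varphi:=0$ and
$$
T_k\varphi:=\sum_{Q\in\D_k}\lambda_Q(P_Q)N_Q,\qquad k\in\mathbb N_0 .
$$
By Lemma~\ref{LmSpl} we can write $T_k\varphi-T_{k-1}\varphi=\sum_{Q\in\D_k}\beta_Q(\varphi)N_Q$. Set $\cN_4(\varphi):=\|\beta(\varphi)\|$.
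\end{Def}

\begin{Remark}
The spline $T_k\varphi$ is $T^l_k(\varphi,r)$ of~\cite{Ty}. Indeed, the de Boor--Fix functional~\cite{BF} used there is dual to the $B$-splines and is evaluated at the centre of~$Q$, so it agrees with $\lambda_Q$ on~$\Pi$. The quantities $\cN_3$ and $\cN_4$ correspond to $N_3(\varphi,l+1)$ and $N_4(\varphi,l+1)$.

In the arXiv text of~\cite{Ty}, $N_4$ is printed with the coefficients of $T_k\varphi$. This has to be read as $T_k\varphi-T_{k-1}\varphi$, as in~\cite{DP}. To see why, take $p=r=\theta$, $t_k=2^{ks}$ with $0<s<l$, and $\varphi=N^l_{0,0}\in\widetilde B$. Then $T_k\varphi=\varphi$ for all $k\ge0$, and by~\eqref{stab} the $k$th term of the printed expression grows like $2^{ks}$.
\end{Remark}

\begin{Th}[the atomic decomposition]\label{ThMain}
Assume~\eqref{hyp}.

{\rm 1)} If $\varphi\in\B$, then the series~\eqref{series} with $\beta=\beta(\varphi)$ converges to $\varphi$ in $\Lloc$, and
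$$
\cN_3(\varphi)\le\cN_4(\varphi)\le C\|\varphi|\widetilde B\| .
$$

{\rm 2)} If $\|\beta\|<\infty$, then the series~\eqref{series} converges in $\Lloc$ to a function $\varphi\in\B$, and
$$
\|\varphi|\widetilde B\|\le C\cN_3(\varphi)\le C\cN_4(\varphi).
$$
\end{Th}

\textbf{Proof.} \textit{Step 1: an expansion depending on the shift}. Let $\varphi\in\widetilde B$. By Lemma~\ref{LmDiff},
\begin{equation}\label{N0}
\cN_0(\varphi):=\bigl\|\{\|D_k\varphi\|_k\}_{k\ge0}\big|l_q\bigr\|\le C\|\varphi|\widetilde B\|.
\end{equation}
In view of~\eqref{main}, Lemma~\ref{LmScale} applies to $F_j=S_j\varphi-S_{j-1}\varphi$ with $b_j=C\|D_j\varphi\|_j$. By the last assertion of Lemma~\ref{LmMain}, the sum of the series $\sum_jF_j$ is~$\varphi$. Therefore $\varphi-S_k\varphi=\sum_{j>k}F_j$, and \eqref{tail} and~\eqref{young} give
\begin{equation}\label{rho}
\|\{\rho_k\}_{k\ge0}|l_q\|\le C\cN_0(\varphi),\qquad\text{where}\quad\rho_k:=\|\varphi-S_k\varphi\|_k .
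\end{equation}

\textit{Step 2: removal of the shift}. Let $Q\in\D_k$, and let $a_Q(u)$ be the coefficient of $N_Q$ in $T_k\varphi-S_k\varphi(\cdot,u)$. For each $u$, the spline $S_k\varphi(\cdot,u)$ agrees on $Q$ with a polynomial $P^u\in\Pi$. By~\eqref{lam} and the choice of~$P_Q$,
$$
|a_Q(u)|=|\lambda_Q(P_Q-P^u)|\le C\bigl([\varphi-P_Q]_Q+[\varphi-P^u]_Q\bigr)\le C[\varphi-P^u]_Q ,
$$
where the means are taken with $u$ fixed. Hence $\|a_Q|L_r(U)\|\le C[\varphi-S_k\varphi]_Q$. Now \eqref{stab} gives $\|T_k\varphi-S_k\varphi\|_k\le C\rho_k$, and so
\begin{equation}\label{Tk}
\|\varphi-T_k\varphi\|_k\le C\rho_k .
\end{equation}
Put $\rho_{-1}:=\|\varphi\|_0\le\cN_0(\varphi)$. From \eqref{Tk} and the two inequalities~\eqref{scale} we obtain
$$
\|\varphi-T_k\varphi\|_0\le C2^{-\varepsilon k}\rho_k\to0,\qquad
\|T_k\varphi-T_{k-1}\varphi\|_k\le C(\rho_k+\rho_{k-1}).
$$
The first relation shows that the series with coefficients $\beta(\varphi)$ converges to $\varphi$ in $\Lloc$; in particular, $\cN_3(\varphi)\le\cN_4(\varphi)$. The second, with \eqref{stab} and~\eqref{rho}, shows that $\cN_4(\varphi)\le C\cN_0(\varphi)$. Together with~\eqref{N0}, this proves~1).

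\textit{Step 3: the converse}. Let $\|\beta\|<\infty$, and put
$$
v_j:=\sum_{Q\in\D_j}\beta_QN_Q,\qquad b_j:=\|\{t_Q\beta_Q\}_{Q\in\D_j}|l_p\|.
$$
By~\eqref{stab}, $\|v_j\|_j\le Cb_j$. Lemma~\ref{LmScale} shows that $\varphi:=\sum_jv_j$ converges in $\Lloc$. By Lemma~\ref{LmDiff} and~\eqref{tail},
\begin{equation}\label{fine}
d_k\Bigl(\sum_{j\ge k}v_j\Bigr)\le Cb_k^*,\qquad k\in\mathbb N_0 .
\end{equation}
If $j<k$ and $x\in Q\in\D_j$, then \eqref{smooth} gives
$$
\delta^l_r(x+2^{-k}I^n)v_j\le C2^{-l(k-j)}\sum_{Q'}|\beta_{Q'}|,
$$
where $Q'$ runs over the boundedly many cubes of $\D_j$ for which $(Q')^+$ meets $(4l+3)Q$. For these cubes, $\|t_k|L_p(Q)\|\le C2^{(k-j)(l-\varepsilon)}t_{Q'}$ by \eqref{W2} and~\eqref{near}. Multiplying by $t_k(x)$ and taking the $L_p$-norm, we get
\begin{equation}\label{coarse}
d_k(v_j)\le C2^{-\varepsilon(k-j)}b_j,\qquad j<k .
\end{equation}
Since $d_k(\cdot)^\mu$ is subadditive, \eqref{fine} and \eqref{coarse} yield $d_k(\varphi)\le Cb_k^*$ for all $k\ge0$. Thus $\|\varphi|\widetilde B\|\le C\|\beta\|$ by~\eqref{young}. Taking the infimum over all expansions of $\varphi$ and using~1), we obtain~2). \qed

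\medskip
Steps 1 and 2 use only the finiteness of $\cN_0(\varphi)$. The proof therefore also shows that $n$ differences at each scale determine the space.

\begin{Ca}
Assume~\eqref{hyp}. A function $\varphi\in\Lloc$ lies in $\B$ if and only if $\cN_0(\varphi)<\infty$, and $\cN_0(\varphi)\sim\|\varphi|\widetilde B\|$.
\end{Ca}

\textbf{Concluding remarks.} The polynomials $P_Q$ enter the proof only to remove the shift. For $r\ge1$ one can remove it by integration instead. By Jensen's inequality, the splines $\int_US_k\varphi(\cdot,u)\,du$ satisfy~\eqref{Tk} in place of $T_k\varphi$. The rest of Step~2 then gives a decomposition with the same bound, whose coefficients are local linear functionals of~$\varphi$. For $r<1$ this integral need not exist, and the comparison in Step~2 serves as its substitute.

\end{document}
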